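\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Nodd}{\mathbb{N}_{\mathrm{odd}}}
\newcommand{\Zodd}{\mathbb{Z}_{\mathrm{odd}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bfB}{\mathbf{B}}
\newcommand{\bfD}{\mathbf{D}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\bfe}{\mathbf{e}}
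\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ncl}[1]{\lVert #1\rVert_{\mathrm{cl}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Traveling breathers via a Rellich identity]{A short existence proof for traveling breathers of cubic nonlinear Maxwell equations in waveguides}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35Q61, 49J10; Secondary: 35C07, 78A50}
\keywords{Maxwell equations, Kerr nonlinearity, breathers, Rellich identity, variational method}

\begin{abstract}
Ohrem and Reichel proved that Maxwell's equations have traveling breather solutions in slab and cylindrical waveguides with an instantaneous or retarded Kerr nonlinearity in the core. We give an elementary proof of their existence and multiplicity theorems under the original hypotheses. The difficult step is a bound for the electric field at the boundary of the core, which they obtain from fractional calculus and nonlinear trace inequalities. We show that the time-averaged quartic energy increases with the distance from the center. The bound then follows from a Rellich identity, although the coefficients are only measurable. One argument covers both geometries and both nonlinearities.
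\end{abstract}

\maketitle

\section{Introduction and exemplary results}

A breather is a real-valued solution that is periodic in time and localized in space. Ohrem and Reichel \cite{OR} constructed breathers that travel along a waveguide with a defocusing Kerr core and are localized across it. This paper gives a short, self-contained proof of their theorems. We begin with the model and the earlier work, and then explain what is different in the proof.

The fields satisfy the source-free Maxwell system
\begin{equation}\label{eq:maxwell}
\nabla\cdot\bfD=0,\qquad \nabla\cdot\bfB=0,\qquad
\nabla\times\bfE=-\bfB_t,\qquad \nabla\times\bfH=\bfD_t
\end{equation}
and the material laws
\begin{equation}\label{eq:material}
\bfB=\mu_0\bfH,\qquad
\bfD=\eps_0\bigl((1+\chi_1)\bfE+\chi_3\mathbf{N}(\bfE)\bigr),
\end{equation}
in units with $\eps_0\mu_0=1$. Time ranges over $\T=\R/T\Z$, which carries the normalized Lebesgue measure. The nonlinearity is either instantaneous, $\mathbf{N}(\bfE)=|\bfE|^2\bfE$, or retarded, $\mathbf{N}(\bfE)=(\kappa*|\bfE|^2)\bfE$, with convolution on $\T$.

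A parameter $\nu\in\{0,1\}$ distinguishes the two geometries:
\begin{align*}
&\text{slab:} && \nu=0, && r=|x|, && \bfe=(0,1,0)^\top,\\
&\text{cylinder:} && \nu=1, && r=\sqrt{x^2+y^2}, && \bfe=(-\tfrac yr,\tfrac xr,0)^\top.
\end{align*}
The coefficients $\chi_1,\chi_3$ are functions of $r$. The nonlinearity acts in the \emph{core} $r<R$ and vanishes in the \emph{cladding} $r>R$. For a given speed $c\in(0,1)$ we seek fields
\begin{equation}\label{eq:ansatz}
\bfE=w_t(r,t-\tfrac zc)\,\bfe .
\end{equation}

Monochromatic waves of this kind solve an elliptic equation and have been studied since the work of Stuart \cite{Stuart}; see also \cite{MR}. An instantaneous cubic term creates higher harmonics, and the equation for $w$ is then quasilinear. Kohler and Reichel \cite{KR} solved it variationally when $\chi_3$ is a Dirac measure, and \cite{OR} treats bounded coefficients. The subsequent papers \cite{OR2,O} concern other retarded laws, in which the whole cubic term is smoothed in time. They do not contain the results of \cite{OR}, of which we know no other proof. References to numbered statements of \cite{OR} follow its arXiv version.

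\subsection{Examples}
The solutions are understood as follows.

\begin{definition}\label{def:breather}
A \emph{breather} consists of real, $T$-periodic fields $\bfD,\bfE,\bfB,\bfH\in L^1_{\mathrm{loc}}(\R^4;\R^3)$, with $\bfE\neq0$ of the form \eqref{eq:ansatz}, that satisfy \eqref{eq:material} almost everywhere and \eqref{eq:maxwell} in distributions on $\R^4$. In addition, the energy
\[
\int_S(\bfD\cdot\bfE+\bfB\cdot\bfH)\dd(x,y,z)
\]
must be finite at every time and bounded uniformly in time and in $y_0,z_0$. Here $S=\R^2\times[z_0,z_0+1]$ for the cylinder and $S=\R\times[y_0,y_0+1]\times[z_0,z_0+1]$ for the slab.
\end{definition}

We count breathers as \emph{distinct} if one cannot be turned into the other by time shifts, even when each harmonic may be shifted separately. The following materials are those of \cite[Theorem~1.2]{OR}.

\begin{theorem}\label{thm:example}
Let the nonlinearity satisfy \textup{(A2)} below. Let $\chi_1=d$ and $\chi_3=-\gamma<0$ in the core, and $\chi_3=0$ in the cladding. Suppose that
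\[
\delta\coloneqq c^{-2}-1-d>0,\qquad \alpha\coloneqq a+1-c^{-2}>0,\qquad \beta\coloneqq|b+1-c^{-2}|,
\]
and that the cladding is of one of the following types.
\begin{enumerate}
\item[(i)] For some $P>0$ and $\theta\in(0,1)$ we have $\chi_1=a$ where $\operatorname{dist}(r-R,P\Z)<\theta P/2$, and $\chi_1=b$ elsewhere. Moreover\footnote{The condition $a\ne b$ is tacit in \cite{OR}, whose proof distinguishes $\alpha>\beta$ and $\beta>\alpha$. For $a=b$ the cladding is homogeneous and has no square integrable modes.} $a\neq b$, $b>c^{-2}-1$, $\delta<\alpha$, and
\[
T=4\sqrt\alpha\,\theta P/m=4\sqrt\beta\,(1-\theta)P/n\quad\text{with } m,n\in\Nodd .
\]
\item[(ii)] For some $\rho>0$ we have $\chi_1=a$ for $r<R+\rho$ and $\chi_1=b<c^{-2}-1$ for $r>R+\rho$. Moreover $T=4\sqrt\alpha\,\rho n/m$ with coprime $m,n\in\N$, and the least $\xi\geq0$ with
\[
\arctan\sqrt{\alpha/\beta}+\xi\in\tfrac{m\pi}{2n}+\tfrac\pi n\Z
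\]
satisfies $0<\xi<\arctan\sqrt{\alpha/\delta}$.
\end{enumerate}
Then there are infinitely many distinct breathers in each geometry.
\end{theorem}

\subsection{Discussion of the proof}
From \cite{OR} we keep the reduction to a minimization problem in the core, the test function that makes the minimum negative, the truncation to finitely many harmonics, and the use of symmetry for multiplicity. The central difficulty is that the profile $u$ in the core extends to a solution of finite energy only if $u(R,\cdot)\in H^1(\T)$. The energy in the core does not control this norm.

In \cite{OR} the missing bound comes from testing with $|\partial_t|u$. This requires a C\'ordoba--C\'ordoba type inequality for the instantaneous law. For the retarded law it requires a Kenig--Ponce--Vega inequality on $\T$, together with fractional Sobolev and Gagliardo--Nirenberg inequalities. Nonlinear trace estimates are needed in both cases. Lemma~\ref{lem:key} below replaces all of these tools, and its proof consists of differentiating along an ordinary differential equation.

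To see the idea, take the slab with the simplest coefficients. The truncated problem is then $u''=\nabla J(u)$, where the prime is $\partial_r$ and $J$ is the quartic energy. Since $\frac12\norm{u'}^2-J(u)$ is constant,
\[
J(u(R))\le J(u(0))+\tfrac12\norm{u'(R)}^2 .
\]
The left side is quartic in $u_t(R)$. The boundary condition makes the last term at most quadratic, so one expects a bound for $u_t(R)$. This is an identity of Rellich type \cite{Rellich}. With a measurable coefficient in front of $\nabla J$ the conservation law is lost. However, $J(u(r))$ is increasing in $r$, so the coefficient can be replaced by its infimum.

Convexity arguments along second order gradient systems are classical; see \cite{Brezis,BCD}. Ohrem and Reichel themselves observe, after their existence proof, that the \emph{quadratic} quantity $\norm{u_t(r)}^2$ is increasing \cite[Proposition~7.1]{OR}. We add the monotonicity of the quartic energy, and use both facts in the Rellich identity to prove existence.

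\subsection{Outline of paper}
Section~\ref{sec:results} states the general theorems. Section~\ref{sec:reduction} sets up the problem in the core, and Section~\ref{sec:approx} solves it. Section~\ref{sec:proof} recovers the electromagnetic fields. The appendix, which is not needed for the general theorems, deduces Theorem~\ref{thm:example} from them.

\section{Main results}\label{sec:results}

Put $\omega=2\pi/T$, $V=c^{-2}-1-\chi_1$ and $\Gamma=-\chi_3$. The equation for the profile in \eqref{eq:ansatz} is
\begin{equation}\label{eq:profile}
\bigl(w_r+\tfrac\nu r w\bigr)_r=-Vw_{tt}-\Gamma N(w_t)_t,
\end{equation}
where $N(v)=v^3$ or $N(v)=(\kappa*v^2)v$. In the cladding, the $k$-th harmonic of a solution satisfies
\begin{equation}\label{eq:linear}
\bigl(\phi'+\tfrac\nu r\phi\bigr)'=k^2\omega^2V\phi .
\end{equation}
Let $\ncl{\cdot}$ be the norm of $L^2((R,\infty),r^\nu\mathrm{d}r)$. The hypotheses below are (A1)--(A6) of \cite{OR} for $\nu=1$, and their slab versions for $\nu=0$.

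\begin{enumerate}
\item[(A1)] $V,\Gamma\in L^\infty(0,\infty)$, and $\Gamma=0$ on $(R,\infty)$.
\item[(A2)] Either $N(v)=v^3$, or $N(v)=(\kappa*v^2)v$, where $\kappa$ is even, positive and H\"older continuous on $\T$ and $v\mapsto\int_\T(\kappa*v^2)v^2\dd t$ is convex on $L^4(\T)$.
\item[(A3)] $V\ge0$ and $\Gamma\geq\gamma$ almost everywhere on $(0,R)$, for some $\gamma>0$.
\item[(A4)] For each $k\in\Nodd$, equation \eqref{eq:linear} has a real solution $\phi_k\neq0$ on $[R,\infty)$ with $\ncl{\phi_k}+\ncl{\phi_k'}+\ncl{\phi_k''}<\infty$.
\item[(A5)] $\displaystyle\liminf_{k\to\infty}\frac{|\phi_k(R)|}{\ncl{\phi_k}}>0$ and $\displaystyle\sup_k\frac{|\phi_k'(R)|}{k\ncl{\phi_k}}<\infty$.
\item[(A6)] For some $k_0\in\Nodd$ we have $\phi_{k_0}(R)\ne0$ and
\[
\frac{\phi_{k_0}'(R)}{\phi_{k_0}(R)}>\frac{f'(R)}{f(R)},\qquad
f(r)\coloneqq\begin{cases}\cosh(\lambda k_0r),&\nu=0,\\ I_1(\lambda k_0r),&\nu=1.\end{cases}
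\]
Here $\lambda=\omega\norm{V}_{L^\infty(0,R)}^{1/2}$, and $I_1$ is the modified Bessel function. In the limiting case $\nu=1$, $\lambda=0$ we take $f(r)=r$.
\end{enumerate}

The next two statements are \cite[Theorems~2.1 and~2.4]{OR} and \cite[Theorems~2.3 and~2.5]{OR}, respectively.

\begin{theorem}\label{thm:main}
Under \textup{(A1)--(A6)} there exists a breather, in either geometry. Its profile $w$ contains only harmonics $k\in k_0\Zodd$.
\end{theorem}

\begin{theorem}\label{thm:mult}
If in addition \textup{(A6)} holds for infinitely many $k_0$, then there are infinitely many distinct breathers.
\end{theorem}

\section{Reduction to a bounded domain problem}\label{sec:reduction}

Assume (A1)--(A6) and fix $k_0$. We write $\norm{\cdot}_q$ for the norm of $L^q(\T)$, and $\norm{\cdot}$, $\ip{\cdot}{\cdot}$ for the norm and inner product of $L^2(\T)$. The Fourier coefficient of $v$ with respect to $e_k(t)=\mathrm{e}^{\ii k\omega t}$ is $\hat v_k$, and $u(r)$ stands for $u(r,\cdot)$. Constants in $\lesssim$ and $\simeq$ depend only on the data and on $k_0$.

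Let $p=4$ for the instantaneous law and $p=2$ for the retarded law. For functions $v$ on $\T$ put
\[
Q(v)=\tfrac12\norm{v_t}^2,\qquad J(v)=\tfrac14\ip{N(v_t)}{v_t}.
\]
These are convex forms of degree two and four, invariant under time shifts, and
\begin{equation}\label{eq:J}
J(v)\simeq\norm{v_t}_p^4,\qquad J'(v)[\varphi]=\ip{N(v_t)}{\varphi_t},\qquad
\norm{N(v_t)}_{p/(p-1)}\lesssim\norm{v_t}_p^3 .
\end{equation}
For the retarded law this holds because $\kappa$ is even and $\kappa*v_t^2\simeq\norm{v_t}^2$ pointwise; convexity extends from $L^4$ to $L^2$ by density. From now on the two laws need not be distinguished.

We use only the harmonics in $\fK=k_0\Zodd$, that is, functions that change sign under the shift by $T/(2k_0)$. The map $N$ preserves this class. Put $\phi_{-k}=\phi_k$ and
\[
\fF=\{k\in\fK:\phi_k(R)=0\},\qquad \fR=\fK\setminus\fF .
\]
By (A5) the set $\fF$ is finite. For $k\in\fF$ normalize $\phi_k'(R)=1$, which is possible since $\phi_k\neq0$. For $k\in\fR$ normalize $\phi_k(R)=1$ and put $\ell_k=\phi_k'(R)$. Then
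\begin{equation}\label{eq:phi}
|\ell_k|\lesssim|k|,\qquad \ncl{\phi_k}\lesssim1,\qquad \ncl{\phi_k'}\lesssim|k| .
\end{equation}
The first two bounds follow from (A5). For the third, test \eqref{eq:linear} with $r^\nu\phi_k$ to get
$\ncl{\phi_k'}^2\le k^2\omega^2\norm{V}_{L^\infty}\ncl{\phi_k}^2+R^\nu|\phi_k(R)\phi_k'(R)|$.

For real functions $u$ on $(0,R)\times\T$ with harmonics in $\fK$, define
\[
\cA(u)^2=\int_0^R\Bigl(\norm{u_r}^2+\frac\nu{r^2}\norm{u}^2\Bigr)r^\nu\dd r,\qquad
\cB(u)^4=\int_0^R\norm{u_t}_p^4\,r^\nu\dd r .
\]
Since $u(r)$ has mean zero, $\norm{u}\lesssim\norm{u_t}_p$. So if $\cA(u)$ and $\cB(u)$ are finite, then $u\in H^1((R/2,R);L^2(\T))$ and
\begin{equation}\label{eq:trace}
\norm{u(R)}^2\lesssim\int_{R/2}^R\bigl(\norm{u}^2+\norm{u}\norm{u_r}\bigr)\dd r\lesssim\cB(u)\bigl(\cA(u)+\cB(u)\bigr).
\end{equation}
Let $Y$ be the space of those $u$ for which $\hat u_k(R)=0$ for $k\in\fF$ and
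\[
\norm{u}_Y=\cA(u)+\cB(u)+\norm{u_t(R)}<\infty ,
\]
where $u_t(R)$ is the time derivative of $u(R)$. This space is reflexive, being isomorphic to a closed subspace of a product of reflexive Lebesgue--Bochner spaces. Unlike in \cite{OR}, the boundary regularity that we need is part of the norm. On $Y$ we consider $E=E_I-E_B$, where
\[
E_I(u)=\tfrac12\cA(u)^2+\int_0^R\bigl(VQ(u)+\Gamma J(u)\bigr)r^\nu\dd r,\qquad
E_B(u)=\frac{R^\nu}2\sum_{k\in\fR}\ell_k|\hat u_k(R)|^2 .
\]
By (A3), \eqref{eq:J} and \eqref{eq:phi},
\begin{equation}\label{eq:bounds}
E_I(u)\gtrsim\cA(u)^2+\cB(u)^4,\qquad |E_B(u)|\lesssim\norm{u_t(R)}^2 .
\end{equation}

\begin{lemma}\label{lem:E}
The functional $E$ is of class $C^1$ and weakly sequentially lower semicontinuous on $Y$. It takes negative values.
\end{lemma}

\begin{proof}
By H\"older's inequality and \eqref{eq:phi}, $E$ is a continuous polynomial on $Y$. The part $E_I$ is convex. The part $E_B$ is weakly sequentially continuous, since each summand is, and the terms with $|k|>L$ contribute $O(L^{-1}\norm{u}_Y^2)$.

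The function $f$ from (A6) solves $(f'+\frac\nu rf)'=\lambda^2k_0^2f$, and $r^\nu ff'$ vanishes at $r=0$. For $u=f(r)\cos(k_0\omega t)\in Y$, the inequality $\omega^2V\le\lambda^2$ and an integration by parts give
\[
E(\eps u)\le\frac{\eps^2}4R^\nu f(R)^2\Bigl(\frac{f'(R)}{f(R)}-\ell_{k_0}\Bigr)+O(\eps^4).
\]
By (A6) this is negative for small $\eps>0$.
\end{proof}

For $K\in\N\cup\{\infty\}$ let $Y_K=\{u\in Y:\hat u_k=0\text{ for }|k|>K\}$, so that $Y_\infty=Y$.

\begin{lemma}\label{lem:EL}
Let $u$ be a critical point of $E|_{Y_K}$, and let $k\in\fK$, $|k|\le K$. Then $\hat u_k\in W^{2,1}_{\mathrm{loc}}((0,R])$ and
\begin{gather}
\bigl(\hat u_k'+\tfrac\nu r\hat u_k\bigr)'=g_k\coloneqq k^2\omega^2V\hat u_k-\ii k\omega\Gamma\,\widehat{N(u_t)}_k,\label{eq:mode}\\
\hat u_k'(R)=\ell_k\hat u_k(R)\quad\text{if }k\in\fR .\label{eq:bc}
\end{gather}
If $\nu=0$, then moreover $\hat u_k\in W^{2,1}(0,R)$ and $\hat u_k'(0)=0$.
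\end{lemma}

\begin{proof}
By \eqref{eq:J},
\begin{equation}\label{eq:g}
|g_k|\lesssim|k|\bigl(\norm{u_t}_p+\norm{u_t}_p^3\bigr),
\end{equation}
so $r^\nu g_k$ is integrable. Let $\zeta\in C^\infty([0,R];\R)$, with $\zeta(0)=0$ if $\nu=1$ and $\zeta(R)=0$ if $k\in\fF$. Varying $u$ in the directions $\zeta\cos(k\omega t)$ and $\zeta\sin(k\omega t)$ gives
\[
\int_0^R\Bigl(\hat u_k'\zeta'+\frac\nu{r^2}\hat u_k\zeta+g_k\zeta\Bigr)r^\nu\dd r=R^\nu\ell_k\hat u_k(R)\zeta(R),
\]
where the right side is zero for $k\in\fF$. This is the weak form of \eqref{eq:mode}, and the stated boundary conditions are its natural ones.
\end{proof}

\section{Approximation by finitely many harmonics}\label{sec:approx}

Let $K\geq k_0$ be finite. Denote by $Z$ the Euclidean space of real trigonometric polynomials with harmonics in $\fK\cap[-K,K]$, with the inner product of $L^2(\T)$. We view elements of $Y_K$ as curves in $Z$, and take gradients of $Q$ and $J$ in $Z$.

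\begin{lemma}\label{lem:galerkin}
The functional $E|_{Y_K}$ has a minimizer $u=u^K$. It lies in $W^{2,\infty}((0,R);Z)$, and $h=u'+\frac\nu ru$ satisfies
\begin{equation}\label{eq:ode}
h'=V\nabla Q(u)+\Gamma\nabla J(u).
\end{equation}
\end{lemma}

\begin{proof}
On $Y_K$ we have $\norm{u_t(R)}\le K\omega\norm{u(R)}$. Hence \eqref{eq:trace} and \eqref{eq:bounds} show that $E|_{Y_K}$ is coercive, and a minimizer exists by Lemma~\ref{lem:E}. Equation \eqref{eq:ode} is \eqref{eq:mode} in vector form.

The curve $u$ is bounded. This is clear for $\nu=0$, and for $\nu=1$ it follows from $|(\norm{u}^2)'|\le r\norm{u'}^2+\norm{u}^2/r\in L^1(0,R)$. So $h$ is Lipschitz by \eqref{eq:ode}, which settles the case $\nu=0$. For $\nu=1$, integrating $(ru)'=rh$ gives $u(r)/r=\int_0^1s\,h(sr)\dd s$. Thus $u/r$ and $u'=h-u/r$ are Lipschitz.
\end{proof}

The following lemma is the heart of the proof.

\begin{lemma}\label{lem:key}
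For $u=u^K$, the functions $Q(u(r))$ and $J(u(r))$ are nondecreasing on $[0,R]$, and
\begin{equation}\label{eq:rellich}
J(u(R))\le J(u(0))+\frac1{2\gamma}\norm{h(R)}^2 .
\end{equation}
\end{lemma}

\begin{proof}
For $v\in Z$ the function $s\mapsto J(v(\cdot+s))$ is constant. Differentiating twice gives $J''(v)[v_t,v_t]+\ip{\nabla J(v)}{v_{tt}}=0$. Since $\nabla Q(v)=-v_{tt}$ and $J$ is convex,
\begin{equation}\label{eq:angle}
\ip{\nabla J(v)}{\nabla Q(v)}=J''(v)[v_t,v_t]\ge0 .
\end{equation}
Let $G$ be $Q$ or $J$. By \eqref{eq:ode}, almost everywhere on $(0,R)$,
\[
r^{-\nu}\bigl(r^\nu G(u)'\bigr)'
=G''(u)[u',u']+\Bigl\langle\nabla G(u),\,\frac\nu{r^2}u+V\nabla Q(u)+\Gamma\nabla J(u)\Bigr\rangle .
\]
Every term on the right is nonnegative, by convexity, homogeneity, (A3) and \eqref{eq:angle}. The Lipschitz function $r^\nu G(u)'$ vanishes at $r=0$; for $\nu=0$ this is because $u'(0)=0$. Therefore $G(u)'\ge0$.

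Now take the inner product of \eqref{eq:ode} with $h=u'+\frac\nu ru$:
\[
\tfrac12\bigl(\norm{h}^2\bigr)'
=V\Bigl(Q(u)'+\frac{2\nu}rQ(u)\Bigr)+\Gamma\Bigl(J(u)'+\frac{4\nu}rJ(u)\Bigr)\ge\gamma J(u)' .
\]
Integration over $(0,R)$ gives \eqref{eq:rellich}.
\end{proof}

\begin{proposition}\label{prop:bound}
The minimizers satisfy $\norm{u^K}_Y+\norm{u^K_t(R)}_p\lesssim1$, uniformly in $K$.
\end{proposition}

\begin{proof}
Write $u=u^K$ and $M=\max\{1,\norm{u_t(R)}_p\}$. From $E(u)\le E(0)=0$ and \eqref{eq:bounds} we get
\begin{equation}\label{eq:energy}
\cA(u)^2+\cB(u)^4\lesssim M^2 ,
\end{equation}
so it suffices to bound $M$. We estimate the two terms on the right of \eqref{eq:rellich}. Since $J(u)$ is nondecreasing,
\[
J(u(0))\lesssim\int_0^RJ(u)\,r^\nu\dd r\lesssim M^2 .
\]
By \eqref{eq:bc} and \eqref{eq:phi}, the harmonics in $\fR$ contribute $O(M^2)$ to $\norm{h(R)}^2$. For the finitely many $k\in\fF$ with $|k|\le K$, write \eqref{eq:mode} as $(r^{2\nu}\hat u_k'-\nu r\hat u_k)'=r^{2\nu}g_k$. The expression in parentheses vanishes at $r=0$, and $\hat u_k(R)=0$. So \eqref{eq:g}, H\"older's inequality and \eqref{eq:energy} yield
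\[
R^{2\nu}|\hat u_k'(R)|\le\int_0^R|g_k|\,r^{2\nu}\dd r\lesssim\cB(u)+\cB(u)^3\lesssim M^{3/2}.
\]
Hence $\norm{h(R)}^2\lesssim M^3$. Now \eqref{eq:rellich} gives $\norm{u_t(R)}_p^4\lesssim M^3$, and thus $M\lesssim1$.
\end{proof}

\begin{proposition}\label{prop:min}
The functional $E$ has a minimizer $u\ne0$ in $Y$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:bound}, a subsequence of $(u^K)$ converges weakly to some $u\in Y$. Let $\varphi\in Y$, and let $\varphi^K\in Y_K$ be its Fej\'er means in time. They converge to $\varphi$ in $Y$, since time shifts form a strongly continuous group of isometries of $Y$. By Lemma~\ref{lem:E}, along the subsequence,
\[
E(u)\le\liminf E(u^K)\le\lim E(\varphi^K)=E(\varphi).
\]
So $u$ is a minimizer, and $E(u)<0$ by the same lemma.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:mult}}\label{sec:proof}

It remains to extend $u$ to the cladding and to check Maxwell's equations.

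\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textit{Step 1: the profile.} Let $u$ be the minimizer from Proposition~\ref{prop:min}. Put $q_k=\hat u_k(R)$ for $k\in\fR$ and $q_k=\hat u_k'(R)$ for $k\in\fF$. Define the real function
\[
w=u\quad\text{for }r\le R,\qquad w=\sum_{k\in\fK}q_k\phi_k(r)e_k(t)\quad\text{for }r>R .
\]
Since $u_t(R)\in L^2(\T)$ and $\fF$ is finite, $\sum k^2|q_k|^2<\infty$. Together with \eqref{eq:phi} and $u\in Y$ this shows that
\[
\mathcal{E}\coloneqq w_t^2+w_r^2+\frac\nu{r^2}w^2+\Gamma N(w_t)w_t\in L^1\bigl((0,\infty)\times\T,\,r^\nu\mathrm{d}r\,\mathrm{d}t\bigr).
\]
By \eqref{eq:bc} and the choice of $q_k$, both $\hat w_k$ and $\hat w_k'$ are continuous at $R$. So \eqref{eq:mode} and \eqref{eq:linear} show that the $k$-th harmonic of \eqref{eq:profile} holds on $(0,\infty)$ for $k\in\fK$. All other harmonics of $w$ and $N(w_t)$ vanish. Expanding test functions into Fourier series in $t$, we obtain \eqref{eq:profile} in distributions on $(0,\infty)\times\T$. For $\nu=0$ the condition $\hat w_k'(0)=0$ shows in the same way that the even extension of $w$ is a solution on $\R\times\T$.

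\textit{Step 2: the fields.} Let $\Omega=\R^4$ for the slab and $\Omega=\R^4\setminus\{r=0\}$ for the cylinder. On $\Omega$ set
\[
\bfA=w(r,t-\tfrac zc)\,\bfe,\qquad \bfE=\bfA_t,\qquad \bfB=-\nabla\times\bfA,
\]
and define $\bfH,\bfD$ by \eqref{eq:material}. With all profiles evaluated at $(r,t-\frac zc)$,
\[
\bfD=\eps_0\bigl((c^{-2}-V)w_t-\Gamma N(w_t)\bigr)\bfe,\qquad
|\bfB|^2=\bigl(w_r+\tfrac\nu rw\bigr)^2+c^{-2}w_t^2 .
\]
Hence $\bfE,\bfB,\bfH\in L^2_{\mathrm{loc}}(\R^4)$, and $\bfD\in L^1_{\mathrm{loc}}(\R^4)$ by \eqref{eq:J}. We have $\bfE\neq0$ because $u\ne0$ has mean zero in time.

On $\Omega$ the equations $\nabla\cdot\bfB=0$ and $\nabla\times\bfE=-\bfB_t$ hold by definition. Every multiple of $\bfe$ by a function of $(r,z,t)$ is divergence free, so $\nabla\cdot\bfD=\nabla\cdot\bfA=0$. Finally, \eqref{eq:profile} gives
\[
\nabla\times\bfH=\eps_0\Delta\bfA=\eps_0\bigl((w_r+\tfrac\nu rw)_r+c^{-2}w_{tt}\bigr)\bfe=\bfD_t .
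\]

In the cylindrical case the axis is removable. Choose a smooth $\eta$ with $\eta=0$ on $(-\infty,-2]$ and $\eta=1$ on $[-1,\infty)$, and put $\eta_j=\eta(j^{-1}\log r)$. Then $\eta_j\to1$ boundedly on $\Omega$, and $\norm{\nabla\eta_j}_{L^2(\R^2)}^2=O(1/j)$. Multiply any test function on $\R^4$ by $\eta_j$ and insert it into the equations on $\Omega$. The terms containing $\nabla\eta_j$ tend to zero, because $\bfE,\bfB,\bfH\in L^2_{\mathrm{loc}}(\R^4)$ and $\bfD\cdot\nabla\eta_j=0$. So \eqref{eq:maxwell} holds on $\R^4$.

\textit{Step 3: the energy.} We have $|\bfD\cdot\bfE|+|\bfB\cdot\bfH|\lesssim\mathcal{E}(r,t-\frac zc)$. At any fixed time, as $z$ runs through a unit interval, $t-\frac zc$ runs through an interval of length $1/c$. The energy in Definition~\ref{def:breather} is therefore bounded by a fixed multiple of $\int_0^\infty\int_\T\mathcal{E}\,r^\nu\dd t\dd r$.
\end{proof}

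\begin{proof}[Proof of Theorem~\ref{thm:mult}]
For each admissible $k_0$, Theorem~\ref{thm:main} provides a breather whose lowest positive harmonic is at least $k_0$. This index is unchanged by shifting harmonics, and it takes infinitely many values as $k_0\to\infty$.
\end{proof}

\begin{remark}
The H\"older continuity of $\kappa$ was used only to bound $\kappa$ between two positive constants, so a measurable kernel with such bounds may replace it in (A2). Moreover, Lemma~\ref{lem:key} and Proposition~\ref{prop:bound} bound $\norm{u^K_t(r)}_p$ uniformly in $r$ and $K$, and this bound passes to the weak limit. For the instantaneous law we thus get $w_t\in L^\infty((0,R);L^4(\T))$, where \cite[Proposition~7.1]{OR} has $L^2(\T)$.
\end{remark}

\appendix
\section{Examples}

In \cite{OR} the cylindrical examples are handled by Bessel asymptotics and infinite matrix products. We instead treat the cylinder as an integrable perturbation of the slab, by the standard construction of Jost solutions.

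\begin{proof}[Proof of Theorem~\ref{thm:example}]
Conditions (A1)--(A3) are clear. We verify (A4), (A5), and (A6) for infinitely many $k_0$. For $k\in\Nodd$, the substitution $\psi=r^{\nu/2}\phi$, $\Psi=(\psi,\psi'/(k\omega))^\top$ turns \eqref{eq:linear} into
\begin{equation}\label{eq:system}
\Psi'=k\omega\begin{pmatrix}0&1\\V&0\end{pmatrix}\Psi+W_k\Psi,\qquad
W_k(r)=\frac{3\nu}{4k\omega r^2}\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\end{equation}

\textit{Step 1: the system without $W_k$.} Let $U_k(r,s)$ be its propagator from $s$ to $r$. Within a layer where $V=-\alpha$,
\[
U_k(r,s)=\begin{pmatrix}\cos\varphi&\alpha^{-1/2}\sin\varphi\\-\alpha^{1/2}\sin\varphi&\cos\varphi\end{pmatrix},\qquad \varphi=k\omega\sqrt\alpha\,(r-s),
\]
which is bounded uniformly in $k$. The same holds where $V=-\beta$. Let $r_0$ be the outer end of the first layer of the cladding. We choose an angle $\vartheta$ and a weight $\sigma_k$ such that the solution $\Psi_k^0$ with $\Psi_k^0(r_0)=(\sin\vartheta,-\sqrt\alpha\cos\vartheta)^\top$ satisfies
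\begin{equation}\label{eq:weight}
|\Psi_k^0(r)|\lesssim\sigma_k(r),\qquad |U_k(r,s)|\lesssim\frac{\sigma_k(r)}{\sigma_k(s)}\qquad(R\le r\le s).
\end{equation}

In case (i), $r_0=R+\theta P/2$. The phases across the full layers are $kn\pi/2$ and $km\pi/2$, which are odd multiples of $\pi/2$. Hence
\[
U_k(r_0+P,r_0)=\pm\operatorname{diag}\bigl(\sqrt{\beta/\alpha},\sqrt{\alpha/\beta}\bigr).
\]
Let $\tau<1$ be the smaller of the two square roots. Take $\vartheta=\pi/2$ if $\beta<\alpha$ and $\vartheta=0$ otherwise. Then $\Psi_k^0(r_0)$ is an eigenvector for the eigenvalue $\pm\tau$, and \eqref{eq:weight} holds with $\sigma_k(r)=\tau^{(r-R)/P}$.

In case (ii), $r_0=R+\rho$, and $V=\beta$ beyond $r_0$. There the solutions are combinations of $\mathrm{e}^{\pm k\omega\sqrt\beta r}(1,\pm\sqrt\beta)^\top$. The angle $\vartheta=\arctan\sqrt{\alpha/\beta}$ selects the decaying one, and \eqref{eq:weight} holds with $\sigma_k(r)=\exp(-k\omega\sqrt\beta\,(r-r_0)_+)$.

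\textit{Step 2: the full system.} Consider the Volterra equation
\[
\Psi_k(r)=\Psi_k^0(r)-\int_r^\infty U_k(r,s)W_k(s)\Psi_k(s)\dd s
\]
in the norm $\sup_{r\geq R}|\Psi|/\sigma_k$. By \eqref{eq:weight} and $\int_R^\infty|W_k|\dd r\lesssim1/k$, the $j$-th power of the integral operator has norm at most $(C/k)^j/j!$. For every $k$ the Neumann series therefore gives a solution of \eqref{eq:system} with $|\Psi_k-\Psi_k^0|\lesssim\sigma_k/k$. It is nonzero because $\Psi_k^0\ne0$. The corresponding $\phi_k$ decays exponentially together with two derivatives, which is (A4).

On $[R,r_0]$ the first component of $\Psi_k^0$ is $\sin(\vartheta+k\omega\sqrt\alpha\,(r_0-r))$. It follows that $\ncl{\phi_k}\simeq1$. With $\vartheta_k=\vartheta+k\omega\sqrt\alpha\,(r_0-R)$ we also get
\begin{equation}\label{eq:asympt}
R^{\nu/2}\phi_k(R)=\sin\vartheta_k+O(\tfrac1k),\qquad
R^{\nu/2}\frac{\phi_k'(R)}k=-\omega\sqrt\alpha\cos\vartheta_k+O(\tfrac1k).
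\end{equation}

\textit{Step 3: the angles.} In case (i), $\vartheta_k=\vartheta+km\pi/4$ alternates between $\pm\pi/4$ modulo $\pi$. Here we put $\xi=\pi/4$, which is less than $\arctan\sqrt{\alpha/\delta}$ since $\delta<\alpha$. In case (ii), for some $l\in\Z$,
\[
\vartheta_k=\vartheta+\frac{km\pi}{2n}=\Bigl(\frac{k+1}2\,m+l\Bigr)\frac\pi n-\xi,\qquad 0<\xi<\frac\pi n,
\]
and the integer in parentheses runs through all residues modulo $n$.

In both cases $\vartheta_k$ takes finitely many values modulo $\pi$, none of them zero, so \eqref{eq:asympt} gives (A5). The value $-\xi$ occurs infinitely often, and along these $k$
\[
\frac{\phi_k'(R)}{k\phi_k(R)}\longrightarrow\omega\sqrt\alpha\cot\xi>\omega\sqrt\delta=\lambda .
\]
On the other hand $f'(R)/(k_0f(R))\to\lambda$ as $k_0\to\infty$, because $\tanh s\to1$ and $I_1'(s)/I_1(s)\to1$ as $s\to\infty$ \cite[\S10.40]{NIST}. So (A6) holds for infinitely many $k_0$, and Theorem~\ref{thm:mult} applies.
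\end{proof}

\end{document}
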